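\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{H\'enon type equation with a forcing term\\ beyond the Joseph--Lundgren range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the positive solutions of $-\Delta u=\alpha(x)u^p+\kappa\mu$ in $\R^N$, understood in the integral sense, where $N\ge 3$, $p>1$, and $\mu$ is a nonnegative Radon measure. Ishige and Katayama proved unique solvability at the threshold parameter $\kappa^*$ for $p$ in a range of Joseph--Lundgren type. We remove this restriction on $p$ and weaken the hypotheses on $\alpha$ and $\mu$. For $p\ge N/(N-2)$ we also construct uncountably many solutions for every $\kappa\in(0,\kappa^*)$. Examples show that the exponent $N/(N-2)$ cannot be lowered, that uniqueness at $\kappa^*$ fails for borderline forcing terms, and that the Joseph--Lundgren range is exactly the range in which the threshold solution always retains the regularity and decay of the minimal solutions below the threshold.
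\end{abstract}

\section{Introduction}
We consider the problem
\begin{equation}
\tag{$\mbox{P}_\kappa$}\label{eq:P}
\left\{
\begin{array}{ll}
-\Delta u=\alpha(x)u^p+\kappa\mu & \quad\mbox{in}\quad\R^N,\vspace{3pt}\\
u>0 & \quad\mbox{in}\quad\R^N,\vspace{3pt}\\
u(x)\to 0 & \quad\mbox{as}\quad|x|\to\infty.
\end{array}
\right.
\end{equation}
Throughout, $N\ge 3$, $p>1$, $\kappa>0$, the coefficient $\alpha$ is positive and continuous in $\R^N\setminus\{0\}$, and $\mu$ belongs to the set ${\mathcal M}_+$ of nonzero nonnegative Radon measures in $\R^N$. Our aim is to find a number $\kappa^*\in(0,\infty)$ such that
\begin{itemize}
\item[(A1)] for $0<\kappa<\kappa^*$ there is a minimal solution, and it is comparable to the Newtonian potential of $\mu$;
\item[(A2)] for $\kappa=\kappa^*$ there is exactly one solution;
\item[(A3)] for $\kappa>\kappa^*$ there is no solution;
\item[(A4)] for $0<\kappa<\kappa^*$ there are uncountably many solutions.
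\end{itemize}

General solvability criteria for equations of this type are due to Baras and Pierre \cite{BP}, Brezis and Cabr\'e \cite{BC}, and Kalton and Verbitsky \cite{KV}. The work closest to ours is that of Ishige and Katayama \cite{IK}, who proved (A2) for $p$ between two exponents of Joseph--Lundgren type. Similar restrictions appear for the scalar field equation \cite{IOS} and for boundary value problems on cones \cite{K}. A recent analogue for stable L\'evy operators in bounded domains \cite{DK} assumes that $p$ is below the Serrin exponent. For bounded domains and smooth data, uniqueness at the extremal parameter is a theorem of Martel \cite{M}.

Infinitely many bounded solutions of \eqref{eq:P} are known to exist in several special situations: for small $\kappa$ and $p$ at least the Joseph--Lundgren exponent \cite{BCP,BN}, for forcing terms that are small and supported far from the origin \cite{LG}, and for radial data, small $\kappa$, and $p$ between the Sobolev and Joseph--Lundgren exponents \cite{KM}.
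\medskip

We use the notation and the notion of solution of \cite{IK}. Let $B(x,R)$ be the open ball with center $x$ and radius $R$, and let $A(0,R):=B(0,R)\setminus B(0,R/2)$. Put
$$
\Gamma(x):=c_N|x|^{2-N},\quad c_N:=\frac{1}{N(N-2)|B(0,1)|},\quad
h:=\Gamma*\mu,\quad \phi(x):=(1+|x|)^{2-N}.
$$
Write $\omega_{c,d}(R):=R^c$ for $0<R\le 1$ and $\omega_{c,d}(R):=R^d$ for $R>1$. The space $L^r_{c,d}$ consists of the measurable functions $f$ with
$$
\sup_{R>0}\,R^{-\frac Nr}\,\omega_{c,d}(R)^{-1}\|f\|_{L^r(A(0,R))}<\infty.
$$
Relations between measurable functions are understood almost everywhere (a.e.).

\begin{definition}\label{D:1.1}
A solution to problem~\eqref{eq:P} is a measurable function $u$ such that $0<u<\infty$ and $u=\Gamma*(\alpha u^p)+\kappa h$ a.e.\ in $\R^N$. It is called minimal, and is denoted by $u^\kappa$, if it lies below every solution.
\end{definition}

The hypothesis of \cite{IK} is the following.
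\begin{itemize}
\item[(H0)] For some $a>-2$ and $b\in\R$,
\begin{equation}\label{eq:1.1}
\alpha(x)\le C\omega_{a,b}(|x|)\quad\mbox{in}\quad\R^N\setminus\{0\},\qquad p>\frac{N+b}{N-2},
\end{equation}
and $h\in L^r_{c,d}$ for some $r$, $c$, $d$ with
\begin{equation}\label{eq:1.2}
\max\left\{p,\frac{N(p-1)}{2}\right\}<r\le\infty,\qquad c>-\frac{a+2}{p-1},\qquad d<-\frac{b+2}{p-1}.
\end{equation}
\end{itemize}
Let $\kappa^*$ be the supremum of the parameters for which \eqref{eq:P} has a solution, with $\kappa^*:=0$ if there are none. Under (H0), let $\kappa_*$ be the supremum of those for which $u^\kappa\in L^r_{c_*,d_*}$, where $c_*:=\min\{c,0\}$ and $d_*:=\max\{d,2-N\}$. For $\eta>-2$, set
\begin{equation}\label{eq:1.3}
m_\pm(\eta):=\frac{N-\eta-4\pm\sqrt{(\eta+2)(2N+\eta-2)}}{2}.
\end{equation}
Define $p^*(\eta):=1+(\eta+2)/m_-(\eta)$ if $N>10+4\eta$, and $p^*(\eta):=\infty$ otherwise. Define $p_*(\eta):=1+(\eta+2)/m_+(\eta)$ if $\eta>-2$, and $p_*(\eta):=1$ if $\eta\le-2$.

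By \cite[Theorem~1.1]{IK}, (H0) implies $0<\kappa_*\le\kappa^*<\infty$. The main result of that paper, \cite[Theorem~1.2]{IK}, assumes in addition that
\begin{equation}\label{eq:1.4}
p_*(b)<p<p^*(a_-),\qquad a_-:=\min\{a,0\}.
\end{equation}
It states that then $\kappa_*=\kappa^*$, property (A2) holds, and $u^{\kappa^*}\in L^r_{c_*,d_*}$.
\medskip

Our first theorem dispenses with \eqref{eq:1.4}. It applies under either of the conditions
\begin{itemize}
\item[(H1)] $\alpha h^{p-1}\in L^{q_1}(\R^N)\cap L^{q_2}(\R^N)$ for some $1<q_1<N/2<q_2<\infty$;
\item[(H2)] $p>N/(N-2)$, $\alpha\in L^\infty(\R^N)$, and $h\in L^{N(p-1)/2}(\R^N)$.
\end{itemize}
Condition (H1) follows from (H0) (see Lemma~\ref{L:2.2}), and (H2) is a scale invariant endpoint.

\begin{theorem}\label{T:1.1}
Assume {\rm (H1)} or {\rm (H2)}. Then $0<\kappa^*<\infty$, and the following hold.
\begin{itemize}
\item[{\rm (1)}] For $0<\kappa<\kappa^*$, the minimal solution exists and satisfies
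\begin{equation}\label{eq:1.5}
\kappa h\le u^\kappa\le\left(\kappa^{1-p}-(\kappa^*)^{1-p}\right)^{-\frac{1}{p-1}}h.
\end{equation}
\item[{\rm (2)}] For $\kappa=\kappa^*$, problem~\eqref{eq:P} has exactly one solution.
\item[{\rm (3)}] For $\kappa>\kappa^*$, problem~\eqref{eq:P} has no solution.
\end{itemize}
In particular, {\rm (H0)} alone implies {\rm (A1)--(A3)} and $\kappa_*=\kappa^*$.
\end{theorem}

The second theorem gives (A4). It requires no symmetry, no smallness of $\kappa$, and no upper bound on $p$.

\begin{theorem}\label{T:1.2}
Assume {\rm (H1)} and $p\ge N/(N-2)$. Let $0<\kappa<\kappa^*$, and let $B$ be any open ball. Then there are $C>0$ and solutions $\{v_t\}_{0<t<1}$ to problem~\eqref{eq:P} such that
$$
u^\kappa<v_s<v_t\le Ch\quad\mbox{in}\quad\R^N\setminus B\qquad\mbox{for}\quad 0<s<t<1.
$$
\end{theorem}
These are solutions in the sense of Definition~\ref{D:1.1}, the class in which uniqueness holds at $\kappa^*$. They belong to $L^p(B)$, but we do not claim that they are bounded in $B$. Thus Theorem~\ref{T:1.2} does not contain the results on bounded solutions quoted above.

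For the Lane--Emden and H\'enon equations the two theorems immediately give a full classification.

\begin{corollary}\label{C:1.1}
Let $\alpha(x)=|x|^a$ with $a\ge0$, and let $p>(N+a)/(N-2)$. Suppose that $h\in L^r_{c,d}$, where \eqref{eq:1.2} holds with $b=a$. Then {\rm (A1)--(A4)} hold. In particular, problem~\eqref{eq:P} is uniquely solvable if and only if $\kappa=\kappa^*$.
\end{corollary}

One conclusion of \cite[Theorem~1.2]{IK} is absent from Theorem~\ref{T:1.1}, namely $u^{\kappa^*}\in L^r_{c_*,d_*}$. It cannot be extended to any exponent outside \eqref{eq:1.4}.

\begin{theorem}\label{T:1.3}
Let $a>-2$, $b\in\R$, and $p>\max\{1,(N+b)/(N-2)\}$, and suppose that \eqref{eq:1.4} fails. Then there are $\alpha$ and $\mu$ satisfying {\rm (H0)}, with $h\le C\phi$, such that $u^{\kappa^*}\notin L^r_{c_*,d_*}$ for all $r$, $c$, $d$ as in \eqref{eq:1.2}. If $a=b=0$, one can take $\alpha\equiv1$.
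\end{theorem}

Finally, the remaining hypotheses of Theorems~\ref{T:1.1} and \ref{T:1.2} are sharp in the following sense.

\begin{theorem}\label{T:1.4}
{\rm (1)} Let $\alpha(x)=|x|^a$ with $a>-2$, and let $p>(N+a)/(N-2)$ and $p\ge N/(N-2)$. Put $m:=(a+2)/(p-1)$ and $d\mu=|x|^{-m-2}\one_D\,dx$, where $D$ is $B(0,1)$ or its complement. Then
$$
\kappa^*=(p-1)\left(\frac{m(N-2-m)}{p}\right)^{\frac{p}{p-1}},
$$
and problem~\eqref{eq:P} with $\kappa=\kappa^*$ has uncountably many solutions.

\noindent
{\rm (2)} Let $1<p<N/(N-2)$. Then there are $a>-2$, $b\in\R$, and $\alpha$ satisfying \eqref{eq:1.1} such that problem~\eqref{eq:P} has at most one solution for every $\mu\in{\mathcal M}_+$ and every $\kappa>0$.
\end{theorem}
In (1) we have $h\in L^\infty_{-m,2-N}$ for the ball and $h\in L^\infty_{0,-m}$ for its complement. Hence (A2) becomes false if equality is allowed in the condition on $c$ or on $d$ in \eqref{eq:1.2}. The case $a=0$ shows that $L^{N(p-1)/2}$ cannot be replaced by its weak version in (H2). By (2), the bound on $p$ in Theorem~\ref{T:1.2} cannot be lowered.
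\medskip

We describe the proofs and their sources. In \cite{IK}, condition \eqref{eq:1.4} yields regularity of $u^{\kappa^*}$, and uniqueness is derived from the first eigenfunction of the linearized operator. Theorem~\ref{T:1.3} shows that this regularity is not available in general. We work instead with the convex set of functions $f$ for which $u=\Gamma*(\alpha u^p)+f$ is solvable.

Existence at $\kappa^*$ is a closedness property of this set, in the spirit of \cite{BP}. Estimate \eqref{eq:1.5} comes from the concave change of unknown of Brezis, Cazenave, Martel, and Ramiandrisoa \cite{BCMR}, in the weighted form used in \cite{BC}. These two steps are adaptations of known arguments.

For uniqueness we start, as in \cite{M}, from the midpoint of two solutions, which shows that $\kappa^*h$ can be increased by $\varepsilon\phi$. This is not yet a contradiction, because $h/\phi$ may be unbounded, and Theorem~\ref{T:1.4}~(1) shows that the difficulty is real. We overcome it by taking a second convex combination, with a large multiple of the part of $h$ where $h/\phi$ is large.

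For Theorem~\ref{T:1.2} we solve the equation with an extra source $g\ge0$ supported in $B$, and then remove $g$. Adding many narrow, compactly supported peaks to the solution transfers a fixed fraction of the mass of $g$ to the term $\alpha u^p$, and this step can be repeated. Reducing a defect by perturbations on ever finer scales is an idea borrowed from convex integration \cite{N,DS}. Singular solutions of $-\Delta u=u^p$ were constructed by other methods, in restricted ranges of $p$, in \cite{P,MP,CL}. The proof of Theorem~\ref{T:1.3} follows the idea of Brezis and V\'azquez \cite{BV} of identifying a singular extremal solution by means of Hardy's constant.
\medskip

Section~2 contains the potential estimates and the monotone iteration. Section~3 treats minimal solutions for arbitrary data. Theorems~\ref{T:1.1} and \ref{T:1.2} are proved in Sections~4 and 5, and Theorems~\ref{T:1.3} and \ref{T:1.4} in Section~6.

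\section{Preliminary}
The letter $C$ stands for positive constants that may change from line to line.

\subsection{Newtonian potentials}
We use the following classical facts (see \cite{AG,LL}). A nonnegative superharmonic function $W$ in $\R^N$ is the sum of $\Gamma*(-\Delta W)$ and a nonnegative constant (Riesz decomposition). A nonnegative superharmonic function in $\R^N\setminus\{x_0\}$ has a superharmonic extension to $\R^N$. The mean of $\Gamma(\cdot-y)$ over $\partial B(0,R)$ is $c_N\max\{R,|y|\}^{2-N}$. Moreover,
\begin{equation}\label{eq:2.1}
\Gamma*|x|^{-\tau-2}=\frac{|x|^{-\tau}}{\tau(N-2-\tau)}\qquad\mbox{for}\quad0<\tau<N-2.
\end{equation}

For $s>0$, let $\chi_s:=|B(0,s)|^{-1}\one_{B(0,s)}$ and $\Gamma_s:=\Gamma*\chi_s$. Then $\Gamma_s\le\Gamma$ and
\begin{equation}\label{eq:2.2}
\Gamma_s(x)=\Gamma(x)\quad\mbox{if }|x|\ge s,\qquad
\Gamma_s(x)=c_Ns^{2-N}\left(\frac N2-\frac{N-2}{2}\frac{|x|^2}{s^2}\right)\quad\mbox{if }|x|<s.
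\end{equation}
Since $|x-y|\le(1+|x|)(1+|y|)$ and $\Gamma_R\le C_R\phi$, every nonnegative Borel measure $\nu$ satisfies
\begin{equation}\label{eq:2.3}
\Gamma*\nu\ge c_N\left(\int\phi\,d\nu\right)\phi,\qquad
\int_{B(0,R)}\Gamma*\nu\,dx\le C_R\int\phi\,d\nu.
\end{equation}
In particular, convolution with $\Gamma$ is continuous from $L^1(\R^N)$ to $L^1_{\rm loc}(\R^N)$.

For measurable $V\ge0$, we define the Kato norm $\|V\|_K:=\sup_{x\in\R^N}(\Gamma*V)(x)$. The next lemma is standard.

\begin{lemma}\label{L:2.1}
Let $V\ge0$ be measurable, and let $1<q_1<N/2<q_2<\infty$.
\begin{itemize}
\item[{\rm (1)}] $\|V\|_K\le C(\|V\|_{L^{q_1}}+\|V\|_{L^{q_2}})$. If $V$ vanishes outside a ball of radius $\rho$, then $\|V\|_K\le C\rho^{2-N/q_2}\|V\|_{L^{q_2}}$.
\item[{\rm (2)}] If $V$ is radial and nonincreasing, then $\|V\|_K=\int\Gamma V\,dx$.
\item[{\rm (3)}] $\Gamma*(V\,(\Gamma*\nu))\le2^{N-1}\|V\|_K\,\Gamma*\nu$ for every nonnegative Radon measure $\nu$.
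\end{itemize}
\end{lemma}
{\bf Proof.}
Part (1) is H\"older's inequality, since $\Gamma\in L^{q_2'}(B(0,1))\cap L^{q_1'}(\R^N\setminus B(0,1))$ and the $L^{q_2'}$ norm of $\Gamma$ on any ball of radius $\rho$ is at most $C\rho^{2-N/q_2}$. Part (2) is the Hardy--Littlewood rearrangement inequality. For (3), one of $|x-y|$ and $|y-z|$ is at least $|x-z|/2$, so that
$$
\Gamma(x-y)\Gamma(y-z)\le2^{N-2}\Gamma(x-z)\left(\Gamma(x-y)+\Gamma(y-z)\right).
$$
Integrate this against $V(y)\,dy\,d\nu(z)$. $\Box$

\begin{lemma}\label{L:2.2}
Condition {\rm (H0)} implies {\rm (H1)}.
\end{lemma}
{\bf Proof.}
By \eqref{eq:1.2}, $\overline c:=a+(p-1)c>-2$ and $\overline d:=b+(p-1)d<-2$. For all $q$ close to $N/2$ we therefore have $(p-1)q<r$ and $N+q\overline c>0>N+q\overline d$. H\"older's inequality gives
$$
\int_{A(0,R)}(\alpha h^{p-1})^q\,dx\le CR^N\omega_{\overline c,\overline d}(R)^q,
$$
and the right-hand side is summable over $R=2^j$, $j\in{\mathbb Z}$. $\Box$

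\subsection{Approximate solutions and admissible functions}
We call a measurable function $f\ge0$ {\it admissible} if there is a measurable $v\ge0$, finite a.e., with
\begin{equation}\label{eq:2.4}
v\ge\Gamma*(\alpha v^p)+f.
\end{equation}
Define $U_0:=f$ and $U_{j+1}:=\Gamma*(\alpha U_j^p)+f$. This sequence is nondecreasing, and we denote its limit by $u[f]$.

\begin{lemma}\label{L:2.3}
\begin{itemize}
\item[{\rm (1)}] A function $f$ is admissible if and only if $u[f]$ is finite a.e. In that case $u[f]=\Gamma*(\alpha u[f]^p)+f$, and $u[f]\le v$ for every $v$ as in \eqref{eq:2.4}.
\item[{\rm (2)}] If $0\le f_1\le f_2$ and $f_2$ is admissible, then so is $f_1$, and $u[f_2]-u[f_1]\ge f_2-f_1$.
\item[{\rm (3)}] The admissible functions form a convex set.
\end{itemize}
\end{lemma}
{\bf Proof.}
If $v$ satisfies \eqref{eq:2.4}, then $U_j\le v$ by induction. Together with monotone convergence this gives (1). In (2), part (1) gives $u[f_1]\le u[f_2]$, and we subtract the two equations. Part (3) follows from the convexity of $v\mapsto v^p$. $\Box$
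\medskip

Thus \eqref{eq:P} is solvable exactly when $\kappa h$ is admissible, and then $u^\kappa=u[\kappa h]$.

\section{Minimal solutions to problem~\eqref{eq:P}}
None of (H0), (H1), (H2) is assumed in this section.

\begin{lemma}\label{L:3.1}
Let $\nu\in{\mathcal M}_+$.
\begin{itemize}
\item[{\rm (1)}] If $\Gamma*\nu$ is admissible and $u=u[\Gamma*\nu]$, then
$$
J:=\int\alpha u^p\phi\,dx+\int\phi\,d\nu\le C_0,
$$
where $C_0$ depends only on $N$, $p$, and $\alpha$.
\item[{\rm (2)}] Let $\zeta_j\ge0$ be Borel functions increasing to $1$ $\nu$-a.e. If every $\Gamma*(\zeta_j\nu)$ is admissible, then so is $\Gamma*\nu$.
\end{itemize}
Consequently, if $\kappa^*>0$, then $\kappa^*<\infty$ and $u^\kappa$ exists for all $\kappa\in(0,\kappa^*]$.
\end{lemma}
{\bf Proof.}
By \eqref{eq:2.3} we have $u\ge c_NJ\phi$. Hence $J$ is finite and
$$
J\ge c_N^pJ^p\int_{A(0,1)}\alpha\phi^{p+1}\,dx.
$$
Since $p>1$, this proves (1).

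In (2), the functions $u_j:=u[\Gamma*(\zeta_j\nu)]$ increase with $j$, and they are bounded in $L^1_{\rm loc}(\R^N)$ by (1) and \eqref{eq:2.3}. Their limit $u$ is finite a.e., and $u=\Gamma*(\alpha u^p)+\Gamma*\nu$ by monotone convergence.

Finally, (1) gives $\kappa^*\int\phi\,d\mu\le C_0$, and (2) applies to $\nu=\kappa^*\mu$ with $\zeta_j=j/(j+1)$. $\Box$

\begin{lemma}\label{L:3.2}
Estimate \eqref{eq:1.5} holds whenever $0<\kappa<\kappa^*$.
\end{lemma}
{\bf Proof.}
Only the upper bound needs proof. Put $\delta:=\kappa^{1-p}-(\kappa^*)^{1-p}>0$ and
$$
\Phi(s,t):=\left((s+\kappa^*t)^{1-p}+\delta t^{1-p}\right)^{-\frac1{p-1}}-\kappa t,\qquad s\ge0,\ t>0.
$$
Weighted power means with negative exponent are concave, so $\Phi$ is concave. Also,
$$
\Phi(0,t)=0,\qquad\partial_s\Phi(s,t)=\left(\frac{\Phi(s,t)+\kappa t}{s+\kappa^*t}\right)^p>0.
$$
Hence $\Phi\ge0$. A nonnegative concave function on $(0,\infty)$ is nondecreasing, so $\partial_t\Phi\ge0$.

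Let $v:=u^{\kappa^*}$, $g:=\alpha v^p$, and $P:=\Gamma*g$, so that $v=P+\kappa^*h$. The functions $g$, $P$, $h$ are locally integrable by Lemma~\ref{L:3.1} and \eqref{eq:2.3}. Let $g_\varepsilon$, $P_\varepsilon$, $h_\varepsilon$ be their standard mollifications. Then $P_\varepsilon$ and $h_\varepsilon$ are positive and smooth, with $-\Delta P_\varepsilon=g_\varepsilon$ and $-\Delta h_\varepsilon\ge0$. The chain rule and the properties of $\Phi$ give
$$
-\Delta\left[\Phi(P_\varepsilon,h_\varepsilon)\right]\ge\partial_s\Phi(P_\varepsilon,h_\varepsilon)\,g_\varepsilon\ge0.
$$
By the Riesz decomposition, $\Phi(P_\varepsilon,h_\varepsilon)\ge\Gamma*[\partial_s\Phi(P_\varepsilon,h_\varepsilon)g_\varepsilon]$. The mollifications converge a.e.\ as $\varepsilon\to0$. By Fatou's lemma, the function $w:=\Phi(P,h)+\kappa h$ therefore satisfies
$$
w\ge\Gamma*\left[(w/v)^p\alpha v^p\right]+\kappa h=\Gamma*(\alpha w^p)+\kappa h.
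$$
Lemma~\ref{L:2.3} now gives $u^\kappa\le w\le\delta^{-1/(p-1)}h$. $\Box$

\section{Proof of Theorem~\ref{T:1.1}}
For $M>0$, let $E_M:=\{x\in\R^N:h(x)>M\phi(x)\}$. The hypotheses of the theorem enter only through the next lemma.

\begin{lemma}\label{L:4.1}
Assume {\rm (H1)} or {\rm (H2)}. Then $\kappa^*>0$. Moreover, for every $L>0$ there is $M>0$ such that $Lh\one_{E_M}$ is admissible.
\end{lemma}
{\bf Proof.}
In both cases $h$ is finite a.e., so $\one_{E_M}\to0$ a.e.\ as $M\to\infty$.

Assume (H1), and put $V:=\alpha h^{p-1}$. By Lemma~\ref{L:2.1}~(1) and dominated convergence, $\|V\|_K<\infty$ and $\|V\one_{E_M}\|_K\to0$ as $M\to\infty$. Fix $\delta>0$ with $2^{N-1}\delta^{p-1}\|V\|_K\le1/2$. Lemma~\ref{L:2.1}~(3) gives $\Gamma*(\alpha(\delta h)^p)\le\delta h/2$, so $\delta h/2$ is admissible and $\kappa^*>0$. For $v:=\delta h+Lh\one_{E_M}$ and large $M$, the same lemma gives
$$
\Gamma*(\alpha v^p)\le\frac\delta2h+2^{N-1}(\delta+L)^p\|V\one_{E_M}\|_K\,h\le\delta h=v-Lh\one_{E_M}.
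$$

Assume (H2), and put $s:=N(p-1)/2$. Then $s>p$ and $p/s-1/s=2/N$. The Hardy--Littlewood--Sobolev inequality yields $\|\Gamma*(\alpha v^p)\|_{L^s}\le C_1\|v\|_{L^s}^p$ for $v\ge0$. Fix $\delta>0$ with $C_1(2\delta)^p\le\delta$. If $f\ge0$ and $\|f\|_{L^s}\le\delta$, then $\|U_j\|_{L^s}\le2\delta$ for all $j$, so $f$ is admissible. This applies to $\kappa h$ for small $\kappa$ and to $Lh\one_{E_M}$ for large $M$. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T:1.1}.}
Lemmas~\ref{L:3.1}, \ref{L:3.2}, and \ref{L:4.1} give $0<\kappa^*<\infty$, assertions (1) and (3), and the existence of $u:=u^{\kappa^*}$.

Suppose that $v\ne u$ is another solution for $\kappa=\kappa^*$. Then $w:=(u+v)/2$ satisfies
$$
w=\Gamma*(\alpha w^p)+\kappa^*h+\Gamma*g,\qquad g:=\alpha\left(\frac{u^p+v^p}{2}-w^p\right)\ge0.
$$
By strict convexity, $g>0$ on a set of positive measure. Hence $\Gamma*g\ge\varepsilon\phi$ for some $\varepsilon>0$ by \eqref{eq:2.3}, and $\kappa^*h+\varepsilon\phi$ is admissible.

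Take $M$ from Lemma~\ref{L:4.1} with $L=2\kappa^*$, and define $t\in(0,1)$ by $(1-t)\varepsilon=2t\kappa^*M$. By Lemma~\ref{L:2.3}~(3), the function
$$
(1-t)(\kappa^*h+\varepsilon\phi)+2t\kappa^*h\one_{E_M}
=(1-t)\kappa^*h+2t\kappa^*\left(M\phi+h\one_{E_M}\right)
$$
is admissible. Since $M\phi+h\one_{E_M}\ge h$, it follows that $(1+t)\kappa^*h$ is admissible. This contradicts the definition of $\kappa^*$ and proves (2).

Under (H0), Lemma~\ref{L:2.2} applies, and \eqref{eq:1.5} shows that $u^\kappa\in L^r_{c,d}\subset L^r_{c_*,d_*}$ for all $\kappa<\kappa^*$. Hence $\kappa_*=\kappa^*$. $\Box$

\section{Proof of Theorem~\ref{T:1.2}}
In the lemmas of this section we assume that
$$
p\ge\frac N{N-2},\qquad\frac{N(p-1)}2<r<\infty,
$$
which implies $r>p$. We fix an open ball $B$ with $0\notin\overline B$ and a number $\Lambda\ge1$ with $\Lambda^{-1}\le\alpha\le\Lambda$ in $B$.

\subsection{Compactly supported peaks}
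We begin with a linear construction, which allows for an unbounded potential $V$.

\begin{lemma}\label{L:5.1}
Let $0<\lambda\le\rho$, and let $V\ge0$ satisfy $\|V\|_K\le2^{-N-1}$. Then there is $F_0\in L^1(\R^N)$ with $\int F_0\,dx=0$ such that $F_0$ and $\xi:=\Gamma*F_0$ vanish outside $B(0,3\rho)$ and
\begin{equation}\label{eq:5.1}
\max\{0,\Gamma_\lambda-\Gamma_\rho(0)\}\le\xi\le2\Gamma_\lambda,\qquad
F_0\ge V\xi-\frac2{|B(0,\rho)|}.
\end{equation}
\end{lemma}
{\bf Proof.}
Let $\rho_j:=2^{-j}\rho$, and define nonnegative functions by
$$
f_0:=\chi_\lambda,\qquad\xi_j:=(\Gamma-\Gamma_{\rho_j})*f_j,\qquad f_{j+1}:=V\xi_j,\qquad j=0,1,2,\dots.
$$
By \eqref{eq:2.2} and induction, $f_j$, $\chi_{\rho_j}*f_j$, and $\xi_j$ vanish for $|x|>\lambda+\rho_0+\dots+\rho_j$, and hence outside $B(0,3\rho)$. Since $f_{j+1}\le V\,(\Gamma*f_j)$, Fubini's theorem and Lemma~\ref{L:2.1}~(3) give
$$
\|f_{j+1}\|_{L^1}\le2^{-N-1}\|f_j\|_{L^1},\qquad\Gamma*f_{j+1}\le\frac14\,\Gamma*f_j.
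$$
Consequently,
$$
\|f_j\|_{L^1}\le2^{-(N+1)j},\qquad\xi_j\le4^{-j}\Gamma_\lambda,\qquad
\chi_{\rho_j}*f_j\le\frac{\|f_j\|_{L^1}}{|B(0,\rho_j)|}\le\frac{2^{-j}}{|B(0,\rho)|}.
$$
The series $F_0:=\sum_{j\ge0}(f_j-\chi_{\rho_j}*f_j)$ thus converges in $L^1$ and has integral zero. Its potential is $\xi=\sum_{j\ge0}\xi_j$, so $0\le\xi\le2\Gamma_\lambda$ and $\xi\ge\xi_0\ge\Gamma_\lambda-\Gamma_\rho(0)$. Finally, $\sum_{j\ge0}f_j=\chi_\lambda+V\xi$, which gives the lower bound for $F_0$. $\Box$
\medskip

The next lemma produces a peak whose $p$-th power carries a definite share of the mass of a constant source $\gamma$. It is essential that this share does not depend on $u$ or $\gamma$.

\begin{lemma}\label{L:5.2}
There is $\sigma\in(0,1)$, depending only on $N$, $p$, and $\Lambda$, with the following property. Given $0\le u\in L^r(B)$ and $\gamma_0>0$, there is $\rho_*>0$ such that, whenever
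$$
0<\rho<\rho_*,\qquad0<\gamma\le\gamma_0,\qquad B(y,3\rho)\subset B,
$$
one can find $F\in L^1(\R^N)$ with $\int F\,dx=0$ for which
\begin{itemize}
\item[{\rm (1)}] $w:=\Gamma*F$ is bounded and nonnegative, and $F=w=0$ outside $B(y,3\rho)$;
\item[{\rm (2)}] $F+\gamma\ge\alpha\left((u+w)^p-u^p\right)$ in $B(y,3\rho)$;
\item[{\rm (3)}] $\int\alpha w^p\,dx\ge\sigma\gamma(6\rho)^N$.
\end{itemize}
\end{lemma}
{\bf Proof.}
We use only the bounds $\Lambda^{-1}\le\alpha\le\Lambda$ in $B$, so we may translate $y$ to the origin. Put $\Omega:=B(0,3\rho)$, $M:=\gamma|B(0,\rho)|/2$, and $\Lambda':=3^{p-1}p\Lambda$. Then
\begin{equation}\label{eq:5.2}
M^{p-1}\rho^{N-(N-2)p}\le C\gamma_0^{p-1}\rho^{2p}.
\end{equation}
Below, the constants $C$ depend only on $N$, $p$, $r$, $\Lambda$, and all smallness conditions on $\rho$ are uniform in $y$ and $\gamma$. For $0<\lambda\le\rho$, set
$$
V_1:=\Lambda'u^{p-1}\one_\Omega,\qquad V_{2,\lambda}:=\Lambda'(M\Gamma_\lambda)^{p-1}\one_\Omega.
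$$
For small $\rho$, Lemma~\ref{L:2.1}~(1) gives
$$
\|V_1\|_K\le C\rho^{2-\frac{N(p-1)}r}\|u\|_{L^r(B)}^{p-1}\le2^{-N-2}.
$$
By Lemma~\ref{L:2.1}~(2),
$$
k(\lambda):=\|V_{2,\lambda}\|_K=\Lambda'M^{p-1}\int_\Omega\Gamma\,\Gamma_\lambda^{p-1}\,dx.
$$
This function is continuous on $(0,\rho]$. By scaling and \eqref{eq:5.2}, $k(\rho)\le C\gamma_0^{p-1}\rho^{2p}<2^{-N-2}$ for small $\rho$. On the other hand, $\int_\Omega\Gamma^p\,dx=\infty$ because $p\ge N/(N-2)$, so $k(\lambda)\to\infty$ as $\lambda\to0$. We can therefore fix $\lambda\in(0,\rho)$ with
\begin{equation}\label{eq:5.3}
k(\lambda)=2^{-N-2}.
\end{equation}

Apply Lemma~\ref{L:5.1} with $V:=V_1+V_{2,\lambda}$, and put $F:=MF_0$, so that $w=M\xi$. Then (1) holds. Since $u+w\le3\max\{u,M\Gamma_\lambda\}$, we obtain from \eqref{eq:5.1} that
$$
F+\gamma\ge Vw\ge p\alpha(u+w)^{p-1}w\ge\alpha\left((u+w)^p-u^p\right)\quad\mbox{in}\quad\Omega.
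$$
This is (2).

To prove (3), note that $\int_{B(0,\lambda)}\Gamma\,dx=|B(0,\lambda)|\Gamma_\lambda(0)$, and that $\Gamma_\lambda\le\Gamma_\lambda(0)\le(N/2)\Gamma_\lambda$ in $B(0,\lambda)$ by \eqref{eq:2.2}. As $\Gamma=\Gamma_\lambda$ outside $B(0,\lambda)$, it follows that
$$
\int_\Omega\Gamma\,\Gamma_\lambda^{p-1}\,dx\le\left(\frac N2\right)^p\int_\Omega\Gamma_\lambda^p\,dx.
$$
Put $\sigma_1:=(2/N)^p2^{-N-2}/\Lambda'$. Using \eqref{eq:5.3}, then \eqref{eq:5.1}, and then \eqref{eq:5.2}, we find
\begin{align*}
\sigma_1M\le\int_\Omega(M\Gamma_\lambda)^p\,dx
&\le2^{p-1}\int_\Omega w^p\,dx+2^{p-1}|\Omega|\,(M\Gamma_\rho(0))^p\\
&\le2^{p-1}\int_\Omega w^p\,dx+C\gamma_0^{p-1}\rho^{2p}M.
\end{align*}
For small $\rho$ the last term is at most $\sigma_1M/2$. Hence $\int\alpha w^p\,dx\ge2^{-p}\Lambda^{-1}\sigma_1M$, and (3) follows from the definition of $M$. $\Box$

\subsection{Removal of a source}
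Fix a measurable function $f\ge0$. We call $(u,g)$ a {\it defect pair} if $u\ge0$ is finite a.e.\ and belongs to $L^r(B)$, the function $g\in L^1(\R^N)$ is nonnegative and vanishes outside a compact subset of $B$, and
\begin{equation}\label{eq:5.4}
u=\Gamma*(\alpha u^p+g)+f\quad\mbox{in}\quad\R^N.
\end{equation}

\begin{lemma}\label{L:5.3}
Let $\theta:=\sigma/4$. For every defect pair $(u,g)$ there is a defect pair $(\tilde u,\tilde g)$ such that $\tilde u=u$ outside $B$ and
$$
\|\tilde g\|_{L^1}\le(1-\theta)\|g\|_{L^1},\qquad\|\alpha\tilde u^p-\alpha u^p\|_{L^1}\le3\|g\|_{L^1}.
$$
\end{lemma}
{\bf Proof.}
We may assume that $G:=\|g\|_{L^1}>0$.
\vspace{3pt}

\noindent\underline{Step 1: smoothing the source.}
For small $s>0$, the function $\hat g:=\chi_s*g$ is continuous, has compact support in $B$, and has integral $G$. Put
$$
\hat u:=\Gamma*(\alpha u^p+\hat g)+f=u-(\Gamma-\Gamma_s)*g,\qquad e:=\alpha(u^p-\hat u^p).
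$$
Then $0\le\hat u\le u$, with $\hat u=u$ outside a compact subset of $B$. Thus $e\ge0$, and $(\hat u,\hat g+e)$ is a defect pair. Since $\|u-\hat u\|_{L^1}\le Cs^2G$, we have $\hat u\to u$ in measure as $s\to0$. As $\alpha u^p\in L^1(B)$, dominated convergence allows us to fix $s$ with $\|e\|_{L^1}\le\theta G$.
\vspace{3pt}

\noindent\underline{Step 2: adding peaks.}
Let $\rho_*$ be given by Lemma~\ref{L:5.2} for $\hat u$ and $\gamma_0:=\max\hat g$. Divide $\R^N$ into a grid of closed cubes of side $6\rho$. Let $Q_1,\dots,Q_n$ be those on which $\gamma_i:=\min_{Q_i}\hat g$ is positive. They lie in $B$. By the convergence of lower Riemann sums, we can fix $\rho<\rho_*$ such that
\begin{equation}\label{eq:5.5}
\sum_{i=1}^n\gamma_i(6\rho)^N\ge\frac G2.
\end{equation}
The open balls $B_i$ of radius $3\rho$ inscribed in the $Q_i$ are disjoint. Let $F_i$ and $w_i$ be given by Lemma~\ref{L:5.2} for $\hat u$, $B_i$, and $\gamma_i$. Define
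$$
\tilde u:=\hat u+\sum_{i=1}^nw_i,\qquad
\tilde g:=e+\hat g+\sum_{i=1}^nF_i-\alpha(\tilde u^p-\hat u^p).
$$
Since $w_i=\Gamma*F_i$, the pair $(\tilde u,\tilde g)$ satisfies \eqref{eq:5.4}. The $w_i$ are bounded, so $\tilde u\in L^r(B)$, and $\tilde g$ is integrable and vanishes outside a compact subset of $B$. In $B_i$ we have $\hat g\ge\gamma_i$, so $\tilde g\ge0$ there by Lemma~\ref{L:5.2}~(2). Outside these balls, $\tilde g=e+\hat g\ge0$. Hence $(\tilde u,\tilde g)$ is a defect pair.

By Lemma~\ref{L:5.2}~(3) and \eqref{eq:5.5},
$$
T:=\int\alpha(\tilde u^p-\hat u^p)\,dx\ge\sum_{i=1}^n\int\alpha w_i^p\,dx\ge\frac{\sigma G}2=2\theta G.
$$
Each $F_i$ has integral zero, and therefore
$$
0\le\|\tilde g\|_{L^1}=\|e\|_{L^1}+G-T\le(1-\theta)G.
$$
This also gives $T\le(1+\theta)G$, whence $\|\alpha\tilde u^p-\alpha u^p\|_{L^1}\le T+\|e\|_{L^1}\le3G$. $\Box$

\begin{lemma}\label{L:5.4}
Let $g\ge0$ be a nonzero bounded measurable function with compact support in $B$. Suppose that $\kappa h+\Gamma*g$ is admissible and that $\overline u:=u[\kappa h+\Gamma*g]\in L^r(B)$. Then problem~\eqref{eq:P} has solutions $\{v_t\}_{0<t<1}$ such that $u^\kappa<v_s<v_t\le\overline u$ outside $B$ for $0<s<t<1$.
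\end{lemma}
{\bf Proof.}
For $0\le t\le1$, let $W_t:=u[\kappa h+t\,\Gamma*g]$. By Lemma~\ref{L:2.3}~(2) and $\Gamma*g>0$,
$$
u^\kappa=W_0<W_s<W_t\le\overline u\qquad\mbox{for}\quad0<s<t<1.
$$
Fix $t\in(0,1)$ and take $f=\kappa h$. Then $(u_0,g_0):=(W_t,tg)$ is a defect pair. Repeated use of Lemma~\ref{L:5.3} gives defect pairs $(u_j,g_j)$ such that $u_j=W_t$ outside $B$ and
$$
\|g_j\|_{L^1}\le(1-\theta)^j\|g\|_{L^1},\qquad
\|\alpha u_{j+1}^p-\alpha u_j^p\|_{L^1}\le3(1-\theta)^j\|g\|_{L^1}.
$$
These bounds are summable. Hence $u_j$ converges a.e.\ to a function $v_t\ge0$, finite a.e., with $v_t=W_t$ outside $B$ and $\|\alpha u_j^p+g_j-\alpha v_t^p\|_{L^1}\to0$. By \eqref{eq:2.3} we may pass to the limit in \eqref{eq:5.4}, and we obtain $v_t=\Gamma*(\alpha v_t^p)+\kappa h$. In particular $v_t>0$, so $v_t$ is a solution. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T:1.2}.}
After shrinking $B$ we may assume that $0\notin\overline B$. By (H1), $h\in L^r(B)$ with $r:=(p-1)q_2>N(p-1)/2$. Fix $\kappa'\in(\kappa,\kappa^*)$ and a ball $B'$ with $\overline{B'}\subset B$. By \eqref{eq:2.2} and \eqref{eq:2.3}, $\Gamma*\one_{B'}\le C\phi\le Ch$. Hence $g:=\varepsilon\one_{B'}$ satisfies $\kappa h+\Gamma*g\le\kappa'h$ for small $\varepsilon>0$. Lemmas~\ref{L:2.3} and \ref{L:3.2} give
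$$
u[\kappa h+\Gamma*g]\le u^{\kappa'}\le Ch,
$$
and Lemma~\ref{L:5.4} completes the proof. $\Box$

\section{Proofs of Theorems~\ref{T:1.3} and \ref{T:1.4}}
Let $v$ be a solution to problem~\eqref{eq:P}, and put $z:=v-u^\kappa\ge0$. Then $z=\Gamma*[\alpha(v^p-(u^\kappa)^p)]$. For every $x_0\in\R^N$, Tonelli's theorem and \eqref{eq:2.1} with $\tau=(N-2)/2$ give
\begin{equation}\label{eq:6.1}
\int\frac{\alpha\left(v^p-(u^\kappa)^p\right)}{|x-x_0|^{(N-2)/2}}\,dx
=\frac{(N-2)^2}4\,I,\qquad I:=\int\frac{z}{|x-x_0|^{(N+2)/2}}\,dx.
\end{equation}
We use this identity twice to show that a given solution is minimal.
\medskip

\noindent{\bf Proof of Theorem~\ref{T:1.3}.}
\underline{Step 1: the coefficient.}
At least one of the following cases occurs, and we choose $\eta$, $x_0$, $D$, $\alpha$ accordingly.
\begin{itemize}
\item[(i)] $p\ge p^*(a_-)$ and $a\le0$. Take $\eta:=a$, $x_0:=0$, $D:=B(0,1)$, and $\alpha(x):=\omega_{a,\min\{a,b\}}(|x|)$.
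\item[(ii)] $p\ge p^*(a_-)$ and $a>0$. Take $\eta:=0$, $|x_0|=2$, $D:=B(x_0,1)$, and $\alpha(x):=\min\{|x|^a,1,(|x|/3)^{-|b|}\}$.
\item[(iii)] $p\le p_*(b)$, which forces $b>-2$. Take $\eta:=b$, $x_0:=0$, $D:=\{|x|>1\}$, and $\alpha(x):=\omega_{\max\{a,b\},b}(|x|)$.
\end{itemize}
In each case \eqref{eq:1.1} holds, and $\alpha\le|x-x_0|^\eta$ with equality in $D$. If $a=b=0$, then $\alpha\equiv1$.

Put $m:=(\eta+2)/(p-1)$ and $\ell:=m(N-2-m)$. The concave quadratic polynomial
$$
Q(\tau):=(\tau+\eta+2)(N-2-\tau)-\frac{(N-2)^2}4
$$
has the roots $m_\pm(\eta)$ of \eqref{eq:1.3}. It is positive at $(N-2)/2$, and it is negative at $0$ if $N>10+4\eta$. Therefore
\begin{equation}\label{eq:6.2}
\begin{array}{ll}
0<m\le m_-(\eta)<(N-2)/2&\mbox{in cases (i) and (ii)},\vspace{3pt}\\
(N-2)/2<m_+(\eta)\le m<N-2\quad&\mbox{in case (iii)}.
\end{array}
\end{equation}
Thus $Q(m)\le0$. Since $pm=m+\eta+2$, this means that
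\begin{equation}\label{eq:6.3}
0<p\ell\le\frac{(N-2)^2}4.
\end{equation}

\noindent\underline{Step 2: the forcing term.}
Let $k_-<k_+$ be the numbers $m$ and $N-2-m$ in increasing order. Define
$$
\psi(t):=1\quad\mbox{for }t\le0,\qquad
\psi(t):=\left[\frac{k_-}{k_+}+\left(1-\frac{k_-}{k_+}\right)e^{(p-1)k_+t}\right]^{-\frac1{p-1}}\quad\mbox{for }t>0.
$$
Put $t:=\log|x-x_0|$ in cases (i) and (ii), and $t:=-\log|x|$ in case (iii), so that $t<0$ corresponds to $D$. Set
$$
S(x):=\ell^{\frac1{p-1}}|x-x_0|^{-m},\qquad v(x):=S(x)\psi(t)\le S(x).
$$
In the sense of distributions in $\R^N\setminus\{x_0\}$,
$$
-\Delta v-|x-x_0|^\eta v^p=\frac{S}{|x-x_0|^2}\left[-\psi''-(k_+-k_-)\psi'+k_+k_-(\psi-\psi^p)\right].
$$
The bracket vanishes for $t<0$. At $t=0$ it has a positive Dirac mass, since $\psi'$ jumps from $0$ to $k_--k_+$. For $t>0$ we have $0<\psi<1$ and $\psi'=-k_+\psi+k_-\psi^p$, so the bracket equals
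$$
k_-\psi^p\left((p-1)k_++k_--pk_-\psi^{p-1}\right)\ge(p-1)k_-(k_+-k_-)\psi^p>0.
$$
Hence $v$ is positive and superharmonic in $\R^N\setminus\{x_0\}$. It tends to $0$ at infinity and is $o(|x-x_0|^{2-N})$ at $x_0$. By the facts recalled in Section~2.1, $v=\Gamma*\nu$, where $\nu=-\Delta v$ has no atom at $x_0$. It follows that
$$
\mu:=\nu-\alpha v^p\,dx\in{\mathcal M}_+,\qquad\mu(D)=0,
$$
and that $v$ solves \eqref{eq:P} with $\kappa=1$.

Since $\psi(t)\le Ce^{-k_+t}$, we have $h\le v\le C\phi$ outside $D$. In cases (i) and (ii), $h$ is harmonic in $D$ and bounded by $v$ near $\partial D$, so it is bounded in $D$. In case (iii), $h\le v$ is bounded and $\mu$ has compact support. Thus $h\le C\phi$ in $\R^N$ in all cases, and (H0) holds with $(r,c,d)=(\infty,0,2-N)$.
\vspace{3pt}

\noindent\underline{Step 3: $v$ is the threshold solution.}
Let $z:=v-u^1$. The integral $I$ in \eqref{eq:6.1} is finite by \eqref{eq:6.2}, because $z\le S$ in $D$ and $z\le C\phi$ outside $D$. Wherever $z>0$, strict convexity and \eqref{eq:6.3} give
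$$
\alpha\left(v^p-(u^1)^p\right)<p|x-x_0|^\eta S^{p-1}z\le\frac{(N-2)^2}4\frac z{|x-x_0|^2}.
$$
By \eqref{eq:6.1}, $z=0$ a.e., that is, $v=u^1$. Since $v=S$ in $D$ and $h\le C\phi$, the quotient $u^1/h$ is not essentially bounded. Lemma~\ref{L:3.2} therefore excludes $\kappa^*>1$. Hence $\kappa^*=1$ and $u^{\kappa^*}=S$ in $D$.

Let $r$, $c$, $d$ satisfy \eqref{eq:1.2}. In case (i) we have $c_*>-m$. In case (ii) we have $mr>N$, so $S\notin L^r(D)$. In case (iii) we have $d_*<-m$. In each case $u^{\kappa^*}\notin L^r_{c_*,d_*}$. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T:1.4}~(1).}
Here $0<m<N-2$. Put $\ell:=m(N-2-m)$ and $s_0:=(\ell/p)^{1/(p-1)}$, and let
$$
k:=\max_{s\ge0}(\ell s-s^p)=\ell s_0-s_0^p=(p-1)s_0^p.
$$
By \eqref{eq:2.1}, the function $u=s|x|^{-m}$ satisfies
\begin{equation}\label{eq:6.4}
u=\Gamma*(\alpha u^p)+\kappa\,\Gamma*|x|^{-m-2}
\end{equation}
if and only if $\kappa=\ell s-s^p$. Taking $s=s_0$, we see that $kh$ is admissible, so $\kappa^*\ge k$.

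Conversely, let $u$ solve \eqref{eq:P}. For $R>0$, the function $R^{-m}u(x/R)$ solves the same problem with $D$ replaced by $RD$. Along $R=2^j$ or $R=2^{-j}$, according to the choice of $D$, the functions $\one_{RD}$ increase to $1$ a.e. By Lemma~\ref{L:3.1}~(2), $f:=\kappa\,\Gamma*|x|^{-m-2}$ is admissible. All the approximate solutions $U_j$ for this $f$ are multiples of $|x|^{-m}$, and hence so is $u[f]$. By \eqref{eq:6.4}, $\kappa\le k$. Thus $\kappa^*=k$.

Choose balls $B$ and $B'$ with $\overline{B'}\subset B$ and $\overline B\cap(\overline D\cup\{0\})=\emptyset$, and let $g:=k|x|^{-m-2}\one_{B'}$. Then $\kappa^*h+\Gamma*g\le k\,\Gamma*|x|^{-m-2}$. Hence $u[\kappa^*h+\Gamma*g]\le s_0|x|^{-m}$, which is bounded in $B$. Lemma~\ref{L:5.4} with $\kappa=\kappa^*$ gives uncountably many solutions. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T:1.4}~(2).}
Let $0<\varepsilon<\min\{1,(p-1)(N-2)/2\}$, and set
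$$
a:=-2+\varepsilon,\qquad b:=(N-2)p-N-\varepsilon,\qquad\alpha(x):=\omega_{a,b}(|x|).
$$
Then \eqref{eq:1.1} holds. In this proof $C$ depends only on $N$ and $p$.

For a potential $W=\Gamma*\nu$ of a nonnegative measure, let
$$
\overline W(R):=c_N\int\max\{R,|y|\}^{2-N}\,d\nu(y)
$$
be its mean over $\partial B(0,R)$. Since $p<N/(N-2)$, we have
$$
\|\Gamma(\cdot-y)\|_{L^p(A(0,R))}\le CR^{\frac Np}\max\{R,|y|\}^{2-N}.
$$
Minkowski's inequality and the bound $|x-y|\le2\max\{R,|y|\}$ for $x\in A(0,R)$ give
\begin{equation}\label{eq:6.5}
\|W\|_{L^p(A(0,R))}\le CR^{\frac Np}\,\overline W(R),\qquad
\overline W(R)\le2^{N-2}\inf_{A(0,R)}W.
\end{equation}

Let $v$ be a solution to problem~\eqref{eq:P}, so that $v=\Gamma*\nu$ with $\nu:=\alpha v^p\,dx+\kappa\mu$. The functions $X(R):=\overline v(R)$ and $Y(R):=R^{N-2}X(R)$ are positive and locally Lipschitz in $(0,\infty)$. Moreover, $X$ is nonincreasing and $Y$ is nondecreasing. By Jensen's inequality on spheres, for a.e.\ $R<1$,
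$$
-X'(R)=(N-2)c_NR^{1-N}\nu(B(0,R))\ge R^{1-N}\int_0^Rs^{N-1+a}X(s)^p\,ds
\ge\frac{R^{\varepsilon-1}X(R)^p}{N-2+\varepsilon}.
$$
Similarly, for a.e.\ $R>1$,
$$
Y'(R)=(N-2)c_NR^{N-3}\int_{|y|>R}\frac{d\nu(y)}{|y|^{N-2}}\ge R^{N-3}\int_R^\infty s^{1+b}X(s)^p\,ds
\ge\frac{R^{-\varepsilon-1}Y(R)^p}{N-2+\varepsilon}.
$$
We integrate $(X^{1-p})'$ over $(0,R)$ and $(Y^{1-p})'$ over $(R,\infty)$. This gives $R^\varepsilon X^{p-1}\le C\varepsilon$ for $R\le1$ and $R^{-\varepsilon}Y^{p-1}\le C\varepsilon$ for $R\ge1$. Equivalently,
\begin{equation}\label{eq:6.6}
\omega_{a,b}(R)\,\overline v(R)^{p-1}\le C\varepsilon R^{-2}\qquad\mbox{for all }R>0.
\end{equation}
Since $\varepsilon/(p-1)<(N-2)/2$, these bounds imply $\int_0^\infty X(R)R^{(N-4)/2}\,dR<\infty$. Hence the integral $I$ in \eqref{eq:6.1}, with $x_0=0$ and $z=v-u^\kappa$, is finite.

The function $z$ is also a potential. By H\"older's inequality, \eqref{eq:6.5}, and \eqref{eq:6.6},
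\begin{align*}
\int_{A(0,R)}\alpha\left(v^p-(u^\kappa)^p\right)dx
&\le C\omega_{a,b}(R)\|v\|_{L^p(A(0,R))}^{p-1}\|z\|_{L^p(A(0,R))}\\
&\le C\varepsilon R^{N-2}\,\overline z(R)\le C\varepsilon R^{-2}\int_{A(0,R)}z\,dx.
\end{align*}
Multiply by $R^{-(N-2)/2}$ and sum over $R=2^j$, $j\in{\mathbb Z}$. By \eqref{eq:6.1} we obtain $I\le C\varepsilon I$. If $\varepsilon$ is small in terms of $N$ and $p$, then $I=0$, and so $v=u^\kappa$. $\Box$

\begin{thebibliography}{99}
\bibitem{AG} D. H. Armitage and S. J. Gardiner, {\it Classical Potential Theory}, Springer, London, 2001.

\bibitem{BCP} S. Bae, T. K. Chang, and D. H. Pahk, {\it Infinite multiplicity of positive entire solutions for a semilinear elliptic equation}, J. Differential Equations {\bf 181} (2002), 367--387.

\bibitem{BN} S. Bae and W.-M. Ni, {\it Existence and infinite multiplicity for an inhomogeneous semilinear elliptic equation on $\R^n$}, Math. Ann. {\bf 320} (2001), 191--210.

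\bibitem{BP} P. Baras and M. Pierre, {\it Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 2} (1985), 185--212.

\bibitem{BC} H. Brezis and X. Cabr\'e, {\it Some simple nonlinear PDE's without solutions}, Boll. Unione Mat. Ital. Sez. B (8) {\bf 1} (1998), 223--262.

\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, and A. Ramiandrisoa, {\it Blow up for $u_t-\Delta u=g(u)$ revisited}, Adv. Differential Equations {\bf 1} (1996), 73--90.

\bibitem{BV} H. Brezis and J. L. V\'azquez, {\it Blow-up solutions of some nonlinear elliptic problems}, Rev. Mat. Univ. Complut. Madrid {\bf 10} (1997), 443--469.

\bibitem{CL} C.-C. Chen and C.-S. Lin, {\it Existence of positive weak solutions with a prescribed singular set of semilinear elliptic equations}, J. Geom. Anal. {\bf 9} (1999), 221--246.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, Jr., {\it The Euler equations as a differential inclusion}, Ann. of Math. (2) {\bf 170} (2009), 1417--1436.

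\bibitem{DK} K. Dunst and T. Klimsiak, {\it Isolated singularities and measure data problems for semilinear equations driven by stable L\'evy operators}, arXiv:2607.27954.

\bibitem{IK} K. Ishige and S. Katayama, {\it Supercritical H\'enon type equation with a forcing term}, Adv. Nonlinear Anal. {\bf 13} (2024); arXiv:2211.12066. Theorem numbers refer to the arXiv version.

\bibitem{IOS} K. Ishige, S. Okabe, and T. Sato, {\it A supercritical scalar field equation with a forcing term}, J. Math. Pures Appl. {\bf 128} (2019), 183--212.

\bibitem{KV} N. J. Kalton and I. E. Verbitsky, {\it Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. {\bf 351} (1999), 3441--3497.

\bibitem{K} S. Katayama, {\it Supercritical Lane--Emden equation on a cone with an inhomogeneous Dirichlet boundary condition}, arXiv:2411.14686.

\bibitem{KM} S. Katayama and Y. Miyamoto, {\it Infinite multiplicity of positive solutions of an inhomogeneous supercritical elliptic equation on $\R^N$}, arXiv:2505.10503.

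\bibitem{LG} B. Lai and Z. Ge, {\it Infinite multiplicity for an inhomogeneous supercritical problem in entire space}, Proc. Amer. Math. Soc. {\bf 139} (2011), 4409--4418.

\bibitem{LL} E. H. Lieb and M. Loss, {\it Analysis}, 2nd ed., American Mathematical Society, Providence, RI, 2001.

\bibitem{M} Y. Martel, {\it Uniqueness of weak extremal solutions of nonlinear elliptic problems}, Houston J. Math. {\bf 23} (1997), 161--168.

\bibitem{MP} R. Mazzeo and F. Pacard, {\it A construction of singular solutions for a semilinear elliptic equation using asymptotic analysis}, J. Differential Geom. {\bf 44} (1996), 331--370.

\bibitem{N} J. Nash, {\it $C^1$ isometric imbeddings}, Ann. of Math. (2) {\bf 60} (1954), 383--396.

\bibitem{P} F. Pacard, {\it Existence and convergence of positive weak solutions of $-\Delta u=u^{n/(n-2)}$ in bounded domains of $\R^n$, $n\ge3$}, Calc. Var. Partial Differential Equations {\bf 1} (1993), 243--265.
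\end{thebibliography}
\end{document}
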